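\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\OB}{OB}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\K}{\mathsf K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\renewcommand{\thesubsection}{(\thesection\alph{subsection})}
\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\title{Local Homological Mirror Symmetry for Non-Split Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

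\begin{document}
\maketitle

\begin{abstract}
Liu and Rho proved that the mapping cylinder of a symplectomorphism is mirror to a split projective bundle $\PP(\cO\oplus L)$. We extend this to non-split bundles. Open books are mirror to elementary transforms of $\PP(\cO\oplus L)$, fibre sums handle arbitrary rank, and the base may be singular. In two cases we construct all of the symplectic input and obtain mirrors of the expected dimension with no mirror symmetry hypothesis. These are the elementary transforms along reduced invariant divisors of smooth projective toric varieties of any dimension, and all $\PP^1$-bundles over rational surfaces that admit a maximal log Calabi--Yau boundary.
\end{abstract}

\tableofcontents

\section{Introduction}

Homological Mirror Symmetry identifies coherent complexes on an algebraic variety with the wrapped Fukaya category of a symplectic manifold. Once one mirror pair is known, the standard constructions of algebraic geometry ought to produce more. Liu and Rho carried this out for the projective completion of a line bundle. Suppose that a Weinstein sector $X$ is mirror to a smooth quasi-projective variety $Y$, and that a symplectomorphism $\phi$ of $X$ is mirror to tensoring with a line bundle $L$. They proved \cite[Theorem 1.4]{LR26} that the mapping cylinder $M(X,\phi)\to\C^*$, stopped by $z+1/z$, is mirror to $\PP(\cO\oplus L)$. Versions in which the derived category of $Y$ enters as an abstract coefficient category are due to Hu--Suh \cite{HS23} and to Mamaev \cite{Mam26}, who allows singular $Y$ and suggests an extension to all bundles of rank two.

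These results concern bundles whose structure group is a torus. The theorem of \cite{LR26} also takes $X$ and $\phi$ as input, and few such pairs are known.

\begin{ques}\label{Q}
Let $E$ be a vector bundle on $Y$ that does not split. Is $\PP(E)$ mirror to a Weinstein sector of real dimension $2\dim\PP(E)$? Can this sector be built without assuming a mirror symplectomorphism?
\end{ques}

Our starting point is that the two sections of $\PP(\cO\oplus L)$ form a trivial double cover of $Y$, and $\cO\oplus L$ is the direct image of a line bundle on it. If the two sheets are allowed to meet along a divisor $D$, the direct image need not split. On the mirror, the two ends $X\sqcup X$ of $X\times T^*[0,1]$ are then joined along the mirror of $D$, and the mapping cylinder closes up to an open book.

\subsection{Statement of the results.}
Our sectors may have corners, and they carry a grading and a B-field. Each face $F$ of a sector $X$ has an Orlov functor $\W(F)\to\W(X)$; see \ref{ss:conv}. We say that $(X,F)$ is \emph{mirror} to $(Y,D)$ if this functor is equivalent to the push-forward $\Coh D\to\Coh Y$.

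Let $\phi$ be an automorphism of $X$ that is the identity near $F$. The stopped mapping cylinder has a face $F\times T^*S^1$. The \emph{open book} $\OB(X,F,\phi)$ is obtained by filling this face with $F\times T^*D^2$ and joining the two stops across a diameter. On the other side, a trivialization $y\colon L|_D\cong\cO_D$ along an effective Cartier divisor defines the rank two bundle
\[
E(L,D,y)=\{(u,v)\in\cO_Y\oplus L:\ u|_D=y(v|_D)\}.
\]

\begin{thm}\label{thm:book}
Let $Y$ be a separated scheme of finite type over $\C$ and $D$ an effective Cartier divisor. Suppose that $(X,F)$ is mirror to $(Y,D)$, and that $\phi$ is the identity near $F$ and is mirror to $L\otimes-$. Then $\phi$ determines a trivialization $y$ of $L|_D$, and
\[
\W(\OB(X,F,\phi))\simeq\Coh\PP(E(L,D,y)).
\]
\end{thm}

The case $F=\emptyset$, $D=\emptyset$ is the theorem of Liu and Rho, without smoothness or quasi-projectivity. We deduce Theorem \ref{thm:book} from a statement for all ranks. Sectors $V_1,\dots,V_r$ with a common face $G$ have a \emph{fibre sum} $V_1\#\cdots\#V_r$, obtained by attaching them to $G\times A_r$, where $A_r$ is the disc with $r+1$ faces. One copy of $G$ remains as a face.

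\begin{thm}\label{thm:rank}
Let $E$ be a vector bundle of rank $r$ on $Y$ as above, with projectivization $\pi\colon\PP(E)\to Y$. Let $i\colon H\to\PP(E)$ be an effective Cartier divisor with $\cO(H)\in\cO(r)\otimes\pi^*\Pic Y$, and put $p=\pi i$. Suppose that there are equivalences $\W(G)\simeq\Coh H$ and $\W(V_j)\simeq\Coh Y$ under which the Orlov functor of $V_j$ is $p_*(-\otimes\cO(r-j))$. Then $(V_1\#\cdots\#V_r,G)$ is mirror to $(\PP(E),H)$.
\end{thm}

\subsection{Unconditional mirrors.}
The next two theorems assume nothing on the symplectic side.

\begin{thm}\label{thm:toric}
Let $Y$ be a smooth projective toric variety of dimension $n$, $D$ a reduced invariant divisor, and $L$ a line bundle with any trivialization $y$ along $D$. Then $\PP(E(L,D,y))$ is mirror to a Weinstein sector of dimension $2n+2$.
\end{thm}

Indecomposable examples exist for every $n\ge2$. Blow up a fixed point of $\PP^1\times\PP^{n-1}$, let $D$ be the exceptional divisor, and take $L=\cO(1,-1)$. By Hartogs' theorem an endomorphism of $E(L,D,y)$ comes from a diagonal endomorphism of $\cO\oplus\cO(1,-1)$, and the condition along $D$ forces it to be a scalar.

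Over surfaces we can treat far more bundles. A \emph{maximal boundary} on a smooth projective variety $Z$ is a divisor $\Theta\in|-K_Z|$ such that $(Z,\Theta)$ is log canonical and a dlt modification has a zero-dimensional stratum. This is the usual condition under which an exact Landau--Ginzburg mirror of the same dimension is expected.

\begin{thm}\label{thm:surface}
Let $E$ be any vector bundle of rank two on a smooth projective rational surface. If $\PP(E)$ admits a maximal boundary, then it is mirror to the sector of a Weinstein Lefschetz fibration of real dimension six.
\end{thm}

\begin{crl}\label{crl}
The conclusion holds whenever the surface has a singular nodal anticanonical curve $D$ and there are line bundles $L_1,L_2$ and an injection $L_1\oplus L_2\to E$ whose determinant has divisor $D'\le D$.
\end{crl}

This covers all split bundles on such surfaces and the tangent bundles of all smooth projective toric surfaces. It also covers the cokernels of $(x_0,x_1^b,x_2^b)\colon\cO\to\cO(1)\oplus\cO(b)^2$ on $\PP^2$, for which $4c_2-c_1^2=4b-1$ is unbounded.

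We do not answer Question \ref{Q} in full. In rank at least three, and over non-toric bases of dimension at least three, our results need symplectic input, as does \cite{LR26}. We also do not prove a converse to Theorem \ref{thm:surface}.

\subsection{Structure of the paper.}
Section \ref{sec:proofs} deduces the theorems from results proved in the later sections. Section \ref{sec:sum} computes the category of a fibre sum; that such gluings are semi-orthogonal is due to Ganatra--Pardon--Shende \cite{GPS24} and Sylvan \cite{Syl19}. Section \ref{sec:toric} gives a form of toric mirror symmetry \cite{Kuw20,GS23} that includes faces and monodromy. Its use of the Cox ring and of moving walls follows Shende \cite{She22} and Zhou \cite{Zho19}. Section \ref{sec:spheres} builds the fibre and the vanishing cycles for Theorem \ref{thm:surface}. It follows the gluing pattern of Hacking--Keating \cite{HK22,HK25}, who proved Proposition \ref{prp:spheres} for surfaces with split mixed Hodge structure. Encoding periods by B-fields goes back, in this context, to \cite{AKO06}.

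\section{Proof of the Theorems}\label{sec:proofs}

\subsection{Conventions and quoted results.}\label{ss:conv}
Categories are $\C$-linear, pretriangulated and idempotent complete, and functors are derived. In \cite{LR26} the opposite of $\W$ is used; this makes no difference, by Grothendieck duality. The bundle $\PP(E)$ parametrizes quotient lines.

A \emph{sector} is a Weinstein sector with corners \cite[\S12]{GPS24}, together with \emph{brane data}: a grading and a B-field, that is, a flat $\C^\times$-gerbe. Isomorphisms of sectors include brane data. A \emph{face} of $V$ is a sector $G$ with a collar $G\times T^*[0,1)$ along part of $\partial V$, and the collar induces the Orlov functor $\cup\colon\W(G)\to\W(V)$. Faces can be merged by rounding the corners between them. Sectors can be glued along a common face, and a deformation of the face is absorbed in its collar. To \emph{cap} a face is to glue on $G\times\C_{\mathrm{Re}\le0}$. Equivalently, one tilts the Liouville field outwards across the face, so capping commutes with merging up to deformation.

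We use the following known results.
\begin{enumerate}
\item[(Q1)] (K\"unneth \cite[Theorems 1.5, 1.13]{GPS24}.) $\W(X\times X')\simeq\W(X)\otimes\W(X')$, compatibly with inclusions of sectors.
\item[(Q2)] (Descent \cite[Theorem 1.35]{GPS24}.) For a Weinstein sectorial cover, $\W$ is the homotopy colimit of the categories of the intersections. In particular, gluing along a face gives a pushout, and capping gives the quotient by the image of $\cup$.
\item[(Q3)] (Thimbles; \cite[Corollary 1.17]{GPS24} and the cup--cap adjunction, see \cite{Sei08,Jef22}.) Let $X$ be the sector of a Lefschetz fibration over a half-plane, with Weinstein fibre $G$ as its face. A distinguished system of paths to the boundary gives compact thimbles $\Delta_a$, which bound branes $\ell_a\subset G$. The dual paths to infinity give thimbles $T_a$. The set $\Delta_a\cap T_b$ is one transverse point if $a=b$ and is empty otherwise. The $T_a$ form a full exceptional collection in $\W(X)$. The dual collection, defined up to shifts by $\dim\Hom^*(T_a^\vee,T_b)=\delta_{ab}$, satisfies $\hom(T_a^\vee,\cup(-))\simeq\hom(\ell_a,-)$ up to shift.
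\item[(Q4)] (\cite[II, Chapter 8, Theorem A.1.2]{GR17}.) $\Coh$ takes pushouts along closed immersions to pushouts. Hence $\Coh$ of a simple normal crossing variety is the colimit of the categories of its strata.
\end{enumerate}
The first three are written in the sources for orientation data with values $\pm1$. A B-field enters exactly as these signs do: it weights each holomorphic disc by a non-zero scalar that is multiplicative under gluing. The proofs are unchanged, and we use the results in this generality.

\subsection{Projective bundles and open books.}
We write $\cC=\langle\cC_1,\dots,\cC_r\rangle$ for a semi-orthogonal decomposition with $\hom(\cC_k,\cC_j)=0$ for $j<k$, and $\gr^j\colon\cC\to\cC_j$ for its projections. The following is proved in Section \ref{sec:sum}.

\begin{prp}\label{prp:sum}
Suppose that each inclusion $\cC_j\subset\cC$ has a left adjoint $\beta_j$. Let $\iota\colon\W(G)\to\cC$ be a functor with a right adjoint $R$ that induces quasi-isomorphisms on $\hom(\cC_j,\cC_k)$ for $j<k$. Suppose that there are equivalences $\W(V_j)\simeq\cC_j$ identifying the Orlov functors with $\beta_j\iota$. Then $\W(V_1\#\cdots\#V_r)\simeq\cC$. The Orlov functor of the remaining face is $\iota$, and restriction of modules to $V_j$ is $\gr^j$.
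\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By Orlov's theorem \cite{Orl92}, in the generality of \cite{BS20}, the subcategories $\cC_j=\pi^!\Coh(Y)\otimes\cO(j-r)$ decompose $\Coh\PP(E)$. The left adjoints are $\beta_j=\pi_*(-\otimes\cO(r-j))$. Take $\iota=i_*$. Its right adjoint $i^!$ preserves coherence because $H$ is Cartier.

Let $P\in\cC_j$ and $P'\in\cC_k$ with $j<k$. The triangle $i_*i^!P\to P\to P(H)$ shows that the fibre of $\hom(P,P')\to\hom(i^!P,i^!P')$ is $\hom(P(H),P')$. Since $-r<k-j-r<0$, we have $\pi_*\cO(k-j-r)=0$, and this fibre vanishes by the projection formula. Proposition \ref{prp:sum} applies.
\end{proof}

Now let $(X,F)$ be mirror to $(Y,D)$. Merging three faces of $V=X\times T^*[0,1]$ gives the face
\[
G=X\cup(F\times T^*[0,1])\cup X.
\]

\begin{prp}\label{prp:double}
Let $N$ be a sector with face $G$. Suppose that there is an equivalence $\W(N)\simeq\Coh Y$ under which the two copies of $X$ induce the functors $\mathrm{id}$ and $L\otimes-$. Then these data determine a trivialization $y$ of $L|_D$, and $\W(N\#V)\simeq\Coh\PP(E(L,D,y))$.
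\end{prp}

\begin{proof}
Let $H=Y\sqcup_DY$, with fold map $p\colon H\to Y$, and write $e\colon D\to Y$ for the inclusion. By (Q2) and (Q4), $\W(G)\simeq\Coh H$. By (Q1), $\W(V)\simeq\Coh Y$, and the Orlov functor of $V$ is $p_*$.

The Orlov functor of $N$ is a functor out of a pushout. It is therefore given by $\mathrm{id}$, $L\otimes-$ and an isomorphism $L\otimes e_*\simeq e_*$. Continuous functors $\Ind\Coh D\to\Ind\Coh Y$ are kernels in $\Ind\Coh(D\times Y)$ \cite{GR17}. The Grothendieck duals of the two kernels in question are the sheaves $L^{-1}|_D$ and $\cO_D$ on the graph of $e$. So the isomorphism comes from a trivialization $y$. Let $\tilde L$ be the line bundle on $H$ glued from $\cO$ and $L$ by $y$. Then the Orlov functor of $N$ is $p_*(-\otimes\tilde L)$, and $E:=p_*\tilde L$ equals $E(L,D,y)$.

Locally on $Y$, the bundle $\tilde L$ is trivial and $\cO_H=\cO_Y[t]/(t^2-st)$, where $s$ is an equation of $D$. Hence $E$ is locally free with basis $1,t$. The surjection $p^*E\to\tilde L$ embeds $H$ in $\PP(E)$ as the Cartier divisor $t(t-s)=0$, of relative degree two, with $\cO(1)|_H=\tilde L$. Apply Theorem \ref{thm:rank} with $V_1=N$ and $V_2=V$.
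\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:book}]
Let $N$ be $V$ with its face reparametrized by $\mathrm{id}\cup\phi$. Proposition \ref{prp:double} applies, and it remains to recognize $N\#V$. The pieces $N$, $V$ and the two copies of $X\times A_2$ form a bundle over an annulus with fibre $X$ and monodromy $\phi^{\pm1}$. A loop around the annulus crosses the two copies of $A_2$ in opposite directions, so each boundary circle has one stop. This is the stopped mapping cylinder. The remaining piece $F\times T^*[0,1]\times A_2$ is $F\times T^*D^2$ with a stop along a diameter.
\end{proof}

\subsection{Toric bases.}
The following is proved in Section \ref{sec:toric}.

\begin{prp}\label{prp:toric}
For $(Y,D,L)$ as in Theorem \ref{thm:toric}, there are a $2n$-dimensional mirror $(X,F)$ of $(Y,D)$ and a sector $N$ as in Proposition \ref{prp:double}. The face $F$ is a disjoint union of mirrors of the connected components of $D$.
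\end{prp}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Propositions \ref{prp:double} and \ref{prp:toric} give the theorem for one trivialization $y$. Since $D$ is proper and reduced, any other trivialization differs from it by a scalar on each connected component. The face $G$ maps to the graph with two vertices and one edge for each component of $D$. Twist the identification of brane data between $G$ and the face of $N$ by a rank one local system from this graph. This multiplies the isomorphism $L\otimes e_*\simeq e_*$ by an arbitrary scalar on each component.
\end{proof}

\subsection{Ruled threefolds.}
Call a proper simple normal crossing surface $H$ \emph{spherical} if its dual complex is a $2$-sphere and each component $S$ is a smooth rational surface on which the double curves form an anticanonical cycle $\partial S$. The next two statements are proved in Sections \ref{sec:sum} and \ref{sec:spheres}.

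\begin{prp}\label{prp:lef}
Let $Z$ be a smooth projective variety with a full exceptional collection $E_1,\dots,E_m$. Let $f\colon H\to Z$ be a proper morphism such that $f^*$ is bijective on $\Hom^*(E_j,E_k)$ for $j<k$. Let $G$ be a Weinstein manifold of dimension two or four, with an equivalence $\W(G)\simeq\Coh H$ taking branes on exact Lagrangian spheres $\ell_j$ to $f^*E_j$. Then the Lefschetz sector with these vanishing cycles has brane data for which it is mirror to $Z$. Its Orlov functor is $f_*$, and $T_j^\vee$ corresponds to $E_j$ up to shift.
\end{prp}

\begin{prp}\label{prp:spheres}
Every spherical surface $H$ is mirror to a Weinstein $4$-manifold $G$, in such a way that every line bundle on $H$ is mirror to an embedded Lagrangian sphere.
\end{prp}

A maximal boundary need not have normal crossings. The next lemma replaces it by a spherical surface.

\begin{lmm}\label{lmm:dlt}
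Let $Z$ be a smooth projective threefold with $H^*(Z,\cO)=\C$ and a maximal boundary. There are a spherical surface $H$ and a morphism $f\colon H\to Z$ such that $H^*(Z,P)\to H^*(H,f^*P)$ is bijective for every line bundle $P$ with $H^*(Z,P^{-1})=0$.
\end{lmm}

\begin{proof}
Let $g\colon(Z',H')\to(Z,\Theta)$ be a dlt modification \cite{Kol13}, so that $K_{Z'}+H'\sim0$. The variety $Z'$ has rational singularities. Hence $g_*\cO_{Z'}=\cO_Z$, and Serre duality holds on $Z'$. The sequence
\[
0\to\omega_{Z'}\to\cO_{Z'}\to\cO_{H'}\to0
\]
gives the assertion about $P$ with $H'$ in place of $H$. It also shows that $H^*(H',\cO)$ is the cohomology of a $2$-sphere. In particular $H'$ is connected.

We use dlt adjunction \cite[\S\S4.1--4.2]{Kol13}. The strata of $H'$ are normal, and the pair has simple normal crossings at triple points. Since $K_{Z'}+H'$ is Cartier, the different on a component $S$ is integral. It therefore equals the union $\partial S$ of the double curves, and $(S,\partial S)$ is dlt with $K_S+\partial S\sim0$. At a quotient singularity of order $d$ on $\partial S$, the divisor $K_S+\partial S$ would have index $d$. So $S$ is smooth along $\partial S$. Elsewhere it is Gorenstein and klt, hence Du Val. Being a union of log canonical centres, $H'$ is seminormal \cite[Chapter 7]{Kol13}, so its components are glued with normal crossings. Let $H\to H'$ be the minimal resolution of the Du Val points. Pull-back to $H$ does not change the cohomology of line bundles.

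Suppose that $\partial S$ has a node. By adjunction it contains a cycle of rational curves. The surface $S$ is birationally ruled, and a cycle cannot lie in a fibre, so $S$ is rational. Then $H^1(S,\omega_S)=0$, and $\partial S$ is connected. Every neighbouring component now has a node too. Since $H$ is connected and has a triple point, this applies to all components. The dual complex is thus a closed surface. All strata are smooth and rational, so its cohomology is $H^*(H,\cO)$, and it is a sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The base has a full exceptional collection of line bundles by Lemma \ref{lmm:mut}. By Orlov's theorem, $Z=\PP(E)$ has one as well, say $E_1,\dots,E_m$. Take $f\colon H\to Z$ from Lemma \ref{lmm:dlt}. For $j<k$ the bundle $P=E_j^{-1}\otimes E_k$ has $H^*(P^{-1})=0$, so $f^*$ is bijective on $\Hom^*(E_j,E_k)$. Proposition \ref{prp:spheres} supplies the fibre and the spheres required by Proposition \ref{prp:lef}.
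\end{proof}

\begin{proof}[Proof of Corollary \ref{crl}]
Let $\Omega_Y$ be a rational $2$-form on the base with divisor $-D$. The injection gives sections $x_i$ of $\cO(1)\otimes\pi^*L_i^{-1}$, with zero divisors $S_i$. The form $\pi^*\Omega_Y\wedge d\log(x_1/x_2)$ is independent of rational trivializations of the $L_i$. Its divisor on $\PP(E)$ is $-\Theta$, where
\[
\Theta=S_1+S_2+\pi^*(D-D')\ge0.
\]
On the birational variety $\PP(L_1\oplus L_2)$, the same form has no zeros, and its polar divisor has normal crossings and a triple point. The two pairs are therefore crepant birational. Log canonicity and the dimension of the dual complex are crepant birational invariants \cite{dFKX17}, so $\Theta$ is a maximal boundary.
\end{proof}

\section{Fukaya Categories of Fibre Sums}\label{sec:sum}

The category $\W(A_r)$ is the derived category of the linear quiver with $r$ vertices. By (Q1), a module over $\W(G\times A_r)$ is a sequence $Q^r\to\dots\to Q^1$ of $\W(G)$-modules. Put $Q^{r+1}=0$. We number the faces and choose the grading so that the restrictions to the faces are $\gr^jQ=\mathrm{cone}(Q^{j+1}\to Q^j)$ for $1\le j\le r$, and $Q^1$ for the remaining face.

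\begin{proof}[Proof of Proposition \ref{prp:sum}]
Restriction of modules is right adjoint to the Orlov functor, so for $V_j$ it is $R|_{\Ind\cC_j}$. By (Q2), modules over the fibre sum form the category $\mathcal L$ of tuples $(P_1,\dots,P_r,Q^\bullet)$ with $P_j\in\Ind\cC_j$ and isomorphisms $\gr^jQ\simeq RP_j$.

Every $P\in\Ind\cC$ has a functorial filtration $P^r\to\dots\to P^1=P$ with graded pieces $\gr^jP$. Define
\[
\Psi\colon\Ind\cC\to\mathcal L,\qquad\Psi P=(\gr^1P,\dots,\gr^rP,RP^\bullet).
\]
If $P\in\Ind\cC_j$, then $\Psi P$ has $Q^i=RP$ for $i\le j$ and $Q^i=0$ for $i>j$. Such objects generate $\mathcal L$ under cones. For $P\in\Ind\cC_j$ and $P'\in\Ind\cC_k$, the definition of $\mathcal L$ gives
\[
\hom(\Psi P,\Psi P')\simeq
\begin{cases}
0,&j>k,\\
\hom(P,P'),&j=k,\\
\hom(RP,RP'),&j<k.
\end{cases}
\]
The hypothesis on $R$ extends to ind-objects, since $R$ preserves colimits and compact objects. Hence $\Psi$ is an equivalence. Restriction to $V_j$ becomes $\gr^j$, and restriction to the remaining face becomes $R$. Now pass to compact objects and left adjoints.
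\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:lef}]
Let $V_j$ be the Lefschetz sector with the single vanishing cycle $\ell_j$. Up to homotopy it is $G$ with the thimble attached as a cell. The brane structure on $\ell_j$ specifies an extension of the brane data over this cell, for which $\ell_j$ bounds a brane on the thimble. By (Q3), $\W(V_j)\simeq\Coh(\mathrm{pt})$, with Orlov functor
\[
\hom(\ell_j,-)\simeq\hom(E_j,f_*(-)).
\]
Let $\cC_j\subset\Coh Z$ be generated by $E_j'=E_j\otimes\omega_Z[\dim Z]$. By Serre duality $\beta_j=\hom(E_j,-)$. Take $\iota=f_*$. Then $RE_j'=f^*E_j\otimes\omega_H^\bullet$, where $\omega_H^\bullet$ is the dualizing complex. Tensoring with $\omega_H^\bullet$ is fully faithful on perfect complexes, so Proposition \ref{prp:sum} applies to the Lefschetz sector $V_1\#\cdots\#V_m$. The thimble $T_j$ corepresents $\gr^j$. Hence $\dim\Hom^*(E_k,T_j)=\dim\Hom^*(T_j,E_k')=\delta_{jk}$.
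\end{proof}

\section{Toric Sectors with Faces}\label{sec:toric}

\subsection{Sectors from walls.}
Let $B$ be a compact manifold, possibly with boundary. Let $B_1,\dots,B_k$ be co-oriented hypersurfaces, called \emph{walls}, that are transverse to each other and to $\partial B$. Write $B_I=\bigcap_{i\in I}B_i$. Compatible tubular neighbourhoods cut $T^*B$ into pieces $T^*B_I^\circ\times(T^*[-\epsilon,\epsilon])^I$, where $B_I^\circ$ is $B_I$ minus the neighbourhoods of the other walls. Replace each factor $T^*[-\epsilon,\epsilon]$ by $A_2$, using the faces $Q^2$ and $Q^1$ as its positive and negative ends. This produces a sector $X(B)$ with new faces $X(B_i)$ and corners $X(B_I)$. We use the brane data of the polarization given by the cotangent fibres and the line field on $A_2$.

Consider the constructible sheaf of categories $\cS$ on $B$ whose stalk, at a point lying on exactly the walls in $I$, is the category of $I$-cubes of complexes. The vertices of the cube are the adjacent chambers, and passing to a nearby point restricts to a face of the cube. By (Q1) and (Q2), $\cS(B)$ is the category of modules over $\W(X(B))$. Restriction to $X(B_I)$ is the total fibre in the $I$-directions, after normalizing shifts.

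Let $\K$ be a simplicial complex on $\{1,\dots,k\}$. Define $\cS_\K\subset\cS$ by requiring these total fibres to vanish for $I\notin\K$. To realize it geometrically, let $t_i\in[0,1]$ be the collar coordinate of the face $X(B_i)=\{t_i=1\}$, extended by zero. Choose a smooth function $\eta\colon[0,1]\to[0,1]$ that is $0$ near $0$ and $1$ near $1$, with $\eta'>0$ wherever $0<\eta<1$. Put
\[
g=\sum_{I\notin\K}\ \prod_{i\in I}\eta(t_i).
\]
Then $1/2$ is a regular value of $g$, also on every corner. The level set is sectorial, because $g$ depends only on the base coordinates of the collars. Let $X_\K(B)$ be $\{g\le1/2\}$ with the face $\{g=1/2\}$ capped. Its corners $X_\K(B_I)$ are indexed by $I\in\K$.

\begin{lmm}\label{lmm:cube}
The category of modules over $\W(X_\K(B_I))$ is $\cS_{\mathrm{lk}(I)}(B_I)$, where $\mathrm{lk}(I)$ is the link of $I$ in $\K$. Restrictions to corners are total fibres.
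\end{lmm}

\begin{proof}
By (Q2), $\W(X_\K(B))$ is the quotient of $\W(X(B))$ by the image of $\W(\{g\ge1/2\})$. The region $\{g\ge1/2\}$ contains a small collar of each $X(B_I)$ with $I\notin\K$, and it lies in the union of their full collars. So, again by (Q2), we are dividing by the images of these corners. Modules over the quotient are those whose restrictions to these corners vanish. The argument applies to each $B_I$ and is natural in $I$.
\end{proof}

\subsection{Comparison with the Cox ring.}
Let $Y$ be a smooth projective toric variety with character lattice $M$, ray generators $v_1,\dots,v_k$ and invariant divisors $D_i=\{s_i=0\}$. Let $\K$ consist of the sets of rays that span cones. Embed $M$ in $\Z^k$ by $m\mapsto(\langle m,v_i\rangle)_i$. Give $\R^k/M$ the walls $\{\theta_i\in\Z\}$, and let $q\colon\R^k/M\to\R^k/M_\R$ be the projection. A complex $P\in\QCoh Y$ defines a section $\kappa P$ of $\cS$, with value
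\[
\hom\Big(\cO\big(\textstyle\sum_i\lfloor\theta_i\rfloor D_i\big),P\Big)
\]
on the chamber of $\theta$ and with maps given by the $s_i$.

\begin{lmm}\label{lmm:cox}
If $C\subset\R^k/M_\R$ is a point or a compact segment, then $\kappa\colon\QCoh Y\to\cS_\K(q^{-1}C)$ is an equivalence.
\end{lmm}

\begin{proof}
Sections of $\cS$ on all of $\R^k/M$ are complexes of $\Z^k/M$-graded modules over $\C[s_1,\dots,s_k]$. The subcategory $\cS_\K$ is the right orthogonal of the twists of the Koszul complexes of $(s_i)_{i\in I}$, $I\notin\K$. These generate the complexes supported on the irrelevant locus. Hence $\kappa\colon\QCoh Y\simeq\cS_\K(\R^k/M)$.

Let $\rho$ be the distance from $q(\cdot)$ to $C$. It is proper, and its sublevel sets are convex in $\R^k$. Sections over a convex set depend only on which cells it meets, and for $\{\rho\le u\}$ these cells change at a discrete set of values $u$. So it suffices to show that restriction from $\{\rho\le u\}$ to $\{\rho<u\}$ is an equivalence for $u>0$. This can be checked on stalks at points with $\rho=u$.

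Let $I$ be the set of walls through such a point, and write $d\rho=\sum c_i\,d\theta_i\ne0$ there. Then $\sum c_iv_i=0$. If $c_i\ne0$ for some $i\notin I$, then $\{\rho<u\}$ meets all adjacent cells and there is nothing to prove. Otherwise put $J_\pm=\{i:\pm c_i>0\}$ and $J=J_+\sqcup J_-\subset I$. Distinct cones have disjoint relative interiors, so one of $J_\pm$ is not in $\K$. Say $J_+\notin\K$; the other case is symmetric.

Absorb the directions $I\setminus J$ into the coefficients. The cells met by $\{\rho<u\}$ correspond to the faces of the $J$-cube $\square_+\times\square_-$ that avoid the vertex $w=(w_+,w_-)$ given by the signs of $c$. The vertex $w_\pm$ is initial or terminal in $\square_\pm$. Write $\partial_\pm=\square_\pm\setminus w_\pm$. A section over $\{\rho<u\}$ is then a pair of diagrams on $\partial_+\times\square_-$ and $\square_+\times\partial_-$ that agree on $\partial_+\times\partial_-$. A $J_+$-cube has zero total fibre exactly when it is the Kan extension of its restriction to $\partial_+$. So the second diagram is determined by the first, and the pair extends uniquely to a diagram on $\square_+\times\square_-$ whose $J_+$-cubes have zero total fibre.

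It remains to check that this extension satisfies the condition for any other $I'\notin\K$. Its total fibre in the $I'$-directions is a $(J\setminus I')$-cube that vanishes away from $w$. The total fibre of this cube is zero, since $I'\cup J\supset J_+$. Hence it also vanishes at $w$.
\end{proof}

For $I\in\K$, the Koszul resolution identifies the total fibre of $\kappa P$ in the $I$-directions with the same construction applied to the $!$-restriction of $P$ to $D_I=\bigcap_{i\in I}D_i$. This is natural in $I$. The proof of Lemma \ref{lmm:cox} applies to $D_I$, with the link of $I$ in place of $\K$ and the quotient fan in place of the fan.

\subsection{The monodromy cobordism.}
\begin{proof}[Proof of Proposition \ref{prp:toric}]
Write $L=\cO(\sum a_iD_i)$ and $B=M_\R/M$. Give $B\times[0,1]$ the walls $\{\theta_i\in\Z\}$, where
\[
\theta_i(m,t)=\langle m,v_i\rangle+\gamma_i+ta_i.
\]
For generic $\gamma\in\R^k$ they are transverse, and they induce the same arrangement at $t=0$ and $t=1$. Put $X=X_\K(B)$ and $N=X_\K(B\times[0,1])$. Let $F$ be the union of the faces $X_\K(B_i)$ with $D_i\subset D$.

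Lemmas \ref{lmm:cube} and \ref{lmm:cox} give equivalences $\W(X_\K(B_I))\simeq\Coh D_I$, compatibly with Orlov functors and push-forwards. By (Q2) and (Q4), $(X,F)$ is mirror to $(Y,D)$. Faces belonging to disjoint divisors are disjoint. The same lemmas give $\W(N)\simeq\Coh Y$, where $C$ is the image of the segment from $\gamma$ to $\gamma+a$. (If $C$ is a point, the arrangement is a product with $[0,1]$.) Since $\theta(m,1)=\theta(m,0)+a$, the two ends induce $\mathrm{id}$ and $L\otimes-$.

It remains to identify the side face of $N$ with $F\times T^*[0,1]$. Fix a connected component $D^0$ of $D$. As $L$ is trivial on each $D_i\subset D^0$, its support function is linear on the star of $v_i$. The stars of adjacent rays share a maximal cone. So there is a single $m_0\in M$ with $a_j=\langle m_0,v_j\rangle$ whenever $D_j$ meets $D^0$. In the coordinates $(m+tm_0,t)$ these walls are independent of $t$, and this change of coordinates is the identity on both ends.

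Call the other indices $j$ \emph{distant}. On the faces belonging to $D^0$ we have $g\ge\eta(t_j)$ for distant $j$. There $\{g\le1/2\}$ is a rounding of
\[
\{g_0\le1/2\}\cap\bigcap_{j\text{ distant}}\{\eta(t_j)\le1/2\},
\]
where $g_0$ collects the terms of $g$ with no distant index. Up to deformation we may therefore cap the distant faces first. This turns each corresponding $A_2$ back into $T^*[-\epsilon,\epsilon]$ with its standard polarization, and so erases the distant walls. What remains is a product with $T^*[0,1]$. The deformation is the same at both ends, so the two ends and the side face merge to give $G$.
\end{proof}

\section{Lagrangian Spheres Mirror to Line Bundles}\label{sec:spheres}

We prove Proposition \ref{prp:spheres}. Fix a spherical surface $H$ with dual complex $\Gamma$.

\subsection{The double curves.}
Let $\mathsf A$ be the annulus sector with one face on each boundary circle, graded by the line field tangent to the circles. There is a standard equivalence $\W(\mathsf A)\simeq\Coh\PP^1$; see \cite[\S2.2]{HK25}. The cotangent fibres in the two collars correspond to $\cO_0$ and $\cO_\infty$. The arcs $k_d$ joining the two ends at infinity correspond to $\cO(d)$, $d\in\Z$. The embedded arcs joining the two faces are likewise indexed by $\Z$ up to isotopy. We let $c_d$ be the one that misses $k_{d-1}$; it meets $k_d$ once. Choose $c_d$ to be the zero section in the collars, and such that the Liouville form integrates to zero along it.

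For each double curve $C$, identify $C$ with $\PP^1$ so that its triple points are $0$ and $\infty$, and take a copy of $\mathsf A\times T^*[0,1]$. Label the ends of $[0,1]$ by the two components containing $C$. For each triple point take the cotangent bundle of a hexagon, with sides labelled alternately by the incident curves and components. Glue these pieces along the faces indicated by the labels. The resulting sector $G_1$ has one face $\Sigma_S$ for each component $S$. This face is a cycle of annuli, and (Q2) and (Q4) give $\W(\Sigma_S)\simeq\Coh\partial S$.

We will identify compact branes as follows. Let $\Lambda$ be a compact brane, and let $U$ be a piece of the ambient manifold that is mirror to a stratum $S$. Since $S$ is smooth and proper, the functor $\hom(\Lambda,-)$ on $\W(U)\simeq\Coh S$ is corepresented by an object $\Lambda|_S$. Its values are ordinary Floer complexes, generated by intersection points. If $\Lambda$ is mirror to a complex $P$, then $\Lambda|_S$ is the pull-back of $P$, by adjunction. By Nakayama's lemma, a complex on a connected variety is a shifted line bundle once its pull-backs to all components are.

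For a multidegree $\mathbf d$ on $\partial S$, the arcs $c_{d_C}$ close up to an exact embedded circle $\ell(\mathbf d)\subset\Sigma_S$. It is isotopic to a circle transverse to the line field, so it can be graded.

\begin{lmm}\label{lmm:curve}
Every line bundle of multidegree $\mathbf d$ on $\partial S$ is mirror to a brane on $\ell(\mathbf d)$. Conversely, an exact embedded circle carrying a brane mirror to such a bundle is Hamiltonian isotopic to $\ell(\mathbf d)$.
\end{lmm}

\begin{proof}
An object of $\Coh\PP^1$ with no morphisms to $\cO(d-1)$ and a one-dimensional space of morphisms to $\cO(d)$ is a shift of $\cO(d)$. Hence any brane on $\ell(\mathbf d)$ is mirror to a shifted line bundle of multidegree $\mathbf d$. Twisting by a rank one local system from the dual graph of $\partial S$ rescales the gluing at one node. This produces all line bundles of that multidegree.

For the converse, the circle has Floer cohomology of rank one with each cotangent fibre separating two annuli, because these fibres are mirror to the nodes. In minimal position there are no bigons, so it meets each of them once. It is therefore isotopic to some $\ell(\mathbf d')$. Isotopic exact non-separating circles are Hamiltonian isotopic, and the first part gives $\mathbf d'=\mathbf d$.
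\end{proof}

\subsection{The components.}
We consider exceptional collections up to shifts of their members.

\begin{lmm}\label{lmm:mut}
A smooth projective rational surface $S$ has a full exceptional collection of line bundles whose mutation class is invariant under tensoring with $\Pic S$. In particular, every line bundle belongs to some collection in this class.
\end{lmm}

\begin{proof}
Mutating the first object to the end tensors it with $\omega_S^{-1}$. So every mutation class is invariant under $\omega_S$, and $(\cO,\cO(1),\cO(2))$ works on $\PP^2$. On a Hirzebruch surface with fibre class $f$ and section class $s$, take $(\cO,\cO(f),\cO(s),\cO(s+f))$. Mutations inside the first or second pair twist that pair by any multiple of $f$. Since $-K_S\equiv2s$ modulo $f$, moving the first pair to the end gives invariance under $s$.

Let $\sigma\colon S\to S'$ blow up a point, with exceptional curve $e$, and let $(E_1,\dots,E_m)$ work on $S'$. The class of $(\cO_e(-1),\sigma^*E_1,\dots,\sigma^*E_m)$ is invariant under $\sigma^*\Pic S'$ and $\omega_S$, which generate $\Pic S$. One mutation replaces its first two members by $(\sigma^*E_1,\sigma^*E_1(e))$.
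\end{proof}

Fix such a collection $(E_j)$ on each component $S$ of $H$. Since $\partial S$ is anticanonical, Serre duality shows that restriction to $\partial S$ is bijective on $\Hom^*(E_j,E_k)$ for $j<k$. Lemma \ref{lmm:curve} and Proposition \ref{prp:lef} give a Lefschetz sector $X_S$ such that $(X_S,\Sigma_S)$ is mirror to $(S,\partial S)$. This equivalence extends the one already chosen on $\Sigma_S$.

\begin{lmm}\label{lmm:disc}
Let $P$ be a line bundle on $S$, of multidegree $\mathbf d$ on $\partial S$. There are a Lagrangian disc $\Delta\subset X_S$, a full exceptional collection of thimbles $(T_a)$, and an index $b$ with the following properties. Near the face, $\Delta$ is the product of $\ell(\mathbf d)$ with the zero section. It meets $T_b$ once transversely and misses the other $T_a$. Finally, $T_b^\vee$ is mirror to $P$ up to shift.
\end{lmm}

\begin{proof}
A Hurwitz move replaces two adjacent thimbles by one of them, in the other position, and a new thimble. A member of a full exceptional collection is determined up to shift by the others, so the move is a mutation. All mutations arise in this way, and hence so do all mutations of the dual collection. By Proposition \ref{prp:lef} and Lemma \ref{lmm:mut}, there is a distinguished system in which some $T_b^\vee$ is mirror to $P$.

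By (Q3), $\hom(\ell_b,-)\simeq\hom(P,\cup(-))\simeq\hom(P|_{\partial S},-)$ up to shift. Lemma \ref{lmm:curve} shows that $\ell_b$ is Hamiltonian isotopic to $\ell(\mathbf d)$. Cut off this isotopy in a collar of the face that misses the $T_a$, and apply it to the compact thimble $\Delta_b$.
\end{proof}

\subsection{Gluing the discs.}
\begin{proof}[Proof of Proposition \ref{prp:spheres}]
Let $G$ be obtained from $G_1$ by gluing $X_S$ to each face $\Sigma_S$. By (Q2), $\W(G)$ is the colimit, over the strata of $H$, of the categories of the corresponding pieces. We chose the equivalences first for triple points, then for double curves, then for components, each extending the previous ones. They therefore form an equivalence of diagrams, and (Q4) gives $\W(G)\simeq\Coh H$.

Let $P$ be a line bundle on $H$. Take the discs of Lemma \ref{lmm:disc} for the bundles $P|_S$, the rectangles $c_{\deg P|_C}\times[0,1]$, and the zero sections of the hexagons. They fit together to form an embedded Lagrangian surface $\Lambda$, and they are the pieces of a handle decomposition of $\Gamma$. So $\Lambda$ is a sphere. In particular it is exact and can be graded.

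The only obstruction to a brane structure is the value $h\in\C^\times$ of the B-field on $\Lambda$. We claim that $h=1$. The sphere $\Lambda$ maps with degree one to $\Gamma$. Multiplying the B-field by the pull-back of $h^{-1}\in H^2(\Gamma;\C^\times)$ therefore makes $\Lambda$ a brane. This change leaves the categories of the pieces and the functors between them as they were. It multiplies the isomorphisms between composite functors by a cocycle representing $h^{\pm1}$. By Lemma \ref{lmm:disc}, the objects $\Lambda|_S$ are the bundles $P|_S$, up to a common shift. Their identifications over the smaller strata satisfy the gluing condition up to this cocycle. The strata are proper and connected, so these identifications differ by scalars from the ones supplied by $P$. Hence the cocycle is a coboundary, and $h=1$.

Thus $\Lambda$ is a brane in $G$. After a shift it is mirror to a line bundle $P'$ with $P'|_S\cong P|_S$ for every component $S$. Line bundles that are trivial on all components are classified by $H^1(\Gamma;\C^\times)$, which is trivial. So $P'\cong P$.
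\end{proof}

\end{document}
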